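\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\newcommand{\e}{{\bm e}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of localization for monotone potentials]{Localization for Lipschitz monotone quasi-periodic Schr\"odinger operators on $\Z^d$ via level spacing and a continuity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Cao, Shi and Zhang: at small hopping, quasi-periodic Schr\"odinger operators on $\Z^d$ with Diophantine frequency and a bounded or unbounded Lipschitz monotone potential exhibit Anderson localization and exponential dynamical localization at every admissible phase. The proof uses neither multi-scale analysis nor a KAM iteration. The min-max principle separates the eigenvalues of a periodic approximant at every coupling, and a single self-improving inequality turns this separation into decay of the eigenvectors.
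\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the family of operators on $\ell^2(\Z^d)$ given by
\begin{equation}\label{model}
(H(\theta)\psi)(x)=\varepsilon\sum_{\|z\|_1=1}\psi(x+z)+v(\theta+x\cdot\omega)\psi(x),\qquad x\in\Z^d,
\end{equation}
where $\varepsilon\geq0$ and $\|z\|_1=|z_1|+\cdots+|z_d|$. Fix $\tau>d$ and $\gamma>0$, and write $\|a\|_\T=\operatorname{dist}(a,\Z)$. The frequency $\omega$ is taken from the Diophantine set
\begin{equation}\label{DC}
{\rm DC}_{\tau,\gamma}=\left\{\omega\in[0,1]^d:\ \|x\cdot\omega\|_\T\geq\gamma\|x\|_1^{-\tau}\ \text{ for all }x\in\Z^d\setminus\{0\}\right\}.
\end{equation}
The function $v$ is real-valued, $1$-periodic and Lipschitz monotone: for some $L>0$,
\begin{equation}\label{LC}
v(\theta_2)-v(\theta_1)\geq L(\theta_2-\theta_1),\qquad 0<\theta_1\leq\theta_2<1.
\end{equation}
It lies in one of two classes, the bounded and the unbounded one:
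\begin{itemize}
\item[({\bf BLM})] $v$ is defined on $\R$, and its restriction to $[0,1)$ is continuous and bounded.
\item[({\bf UBLM})] $v$ is defined on $\R\setminus\Z$ and continuous there, with one-sided limits $v(0+0)=-\infty$ and $v(1-0)=+\infty$.
\end{itemize}
A phase $\theta$ is \emph{admissible} if $v(\theta+x\cdot\omega)$ is defined for every $x$. This means $\theta\in\R$ in the first case and $\theta\in\R\setminus(\Z+\Z^d\cdot\omega)$ in the second. For such $\theta$, the operator $H(\theta)$ is self-adjoint on the maximal domain of its potential. It has \emph{Anderson localization} if its spectrum is pure point and its eigenfunctions decay exponentially.

The prototype of \eqref{model} is the exactly solvable Maryland model $v(\theta)=-\cot\pi\theta$ \cite{GFP82,FP84,Sim85}. The first perturbative results for related operators came from KAM schemes \cite{Cra83,BLS83,Pos83}. Jitomirskaya--Kachkovskiy \cite{JK19,JK24} and Kachkovskiy \cite{Kac19} introduced the two classes above and developed a non-perturbative theory for $d=1$. For general $d$, Kachkovskiy--Parnovski--Shterenberg \cite{KPS22} treated a class of unbounded potentials by summing the perturbation series.

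Localization for both classes, in every dimension and at every admissible phase, was proved by Cao--Shi--Zhang \cite{CSZ24}. They construct finite-volume eigenvalues (Rellich functions) on a sequence of growing blocks, show by a Schur complement analysis that these stay monotone across the jumps of $v$, and propagate Green's function estimates from each scale to the next. Independently, Kachkovskiy--Parnovski--Shterenberg \cite{KPS24} gave a proof by an infinite sequence of Jacobi rotations, which also covers H\"older monotone potentials and weakly Diophantine frequencies. Recently Cao--Shi--Wang \cite{CSW26} reached power-law hopping by a multi-scale scheme in which a homotopy in the coupling replaces the analysis of the jumps. All three proofs are inductions over scales, in which the lower bounds on the small divisors have to be recovered at each step.

Here we show that no such induction is needed. All the small divisors can be bounded before anything is known about the eigenvectors, and one estimate then gives the decay at all distances.

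\subsection{Main results}
We reprove the following statement, which comprises the two main theorems of \cite{CSZ24}.

\begin{thm}[Cao--Shi--Zhang]\label{main}
Let $\omega\in{\rm DC}_{\tau,\gamma}$, and let $v$ be of class BLM or UBLM with constant $L$. There is $\varepsilon_0=\varepsilon_0(L,d,\tau,\gamma)>0$ such that the following hold whenever $0\leq\varepsilon\leq\varepsilon_0$ and $\theta$ is admissible.
\begin{enumerate}
\item $H(\theta)$ has Anderson localization.
\item $H(\theta)$ has exponential dynamical localization: with $C(\varepsilon)$ independent of $\theta$,
\begin{equation}\label{EDL}
\sup_{t\in\R}|\langle e^{itH(\theta)}\e_x,\e_y\rangle|\leq C(\varepsilon)e^{-\frac1{800}|\ln\varepsilon|\cdot\|x-y\|_1},\qquad x,y\in\Z^d.
\end{equation}
\end{enumerate}
\end{thm}

The proof gives more, with explicit constants. Put
\begin{equation}\label{const}
s=\tau+d+2,\qquad C_d=\sum_{x\in\Z^d}(1+\|x\|_1)^{-d-1},\qquad K=2^{d+4}\,18^{s}\,d\,C_d.
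\end{equation}

\begin{thm}\label{quant}
Let $\omega$ and $v$ be as in Theorem \ref{main}, and let $\varepsilon>0$ satisfy
\begin{equation}\label{rho}
\rho:=\frac{K\varepsilon}{L\gamma}\leq\frac1{2C_d}.
\end{equation}
For every admissible $\theta$ there are an orthonormal basis $\{\psi_x\}_{x\in\Z^d}$ of $\ell^2(\Z^d)$ and real numbers $E_x$ such that $H(\theta)\psi_x=E_x\psi_x$ and, for all $x,y\in\Z^d$,
\begin{align}
|\psi_x(y)|&\leq\rho^{\|x-y\|_1}(1+\|x-y\|_1)^{-s},\label{decay}\\
|E_x-E_y|&\geq L\|(x-y)\cdot\omega\|_\T,\label{simple}\\
\sup_{t\in\R}|\langle e^{itH(\theta)}\e_x,\e_y\rangle|&\leq C_d\,\rho^{\|x-y\|_1}.\label{dyn}
\end{align}
\end{thm}

\begin{rem}
The decay rate in \eqref{decay} and \eqref{dyn} is $|\ln\varepsilon|-O(1)$, compared with $(1-o(1))|\ln\varepsilon|$ in \cite{CSZ24,KPS24}. The prefactor in \eqref{dyn} depends only on $d$.
\end{rem}

\begin{rem}
Apart from periodicity and \eqref{LC}, we use only that $v$ is right-continuous on its domain. So the two classes are treated together, and right-continuous potentials with further upward jumps are allowed. We do not address the weaker arithmetic condition of \cite{KPS24} or long-range hopping.
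\end{rem}

\subsection{Main ingredients of the proof}

\subsubsection{Level spacing}
Replacing $\omega$ by a rational vector $p/q$ folds \eqref{model} onto the cyclic group of order $q$, whatever the dimension $d$. A rotation of this group preserves the spectrum, yet it raises the potential by at least $L/q$ at all sites but one. Consecutive eigenvalues are therefore at least $L/q$ apart, \emph{at every coupling}.

For $d=1$ this spacing bound is due to Jitomirskaya--Stoiber \cite[Lemma 2.3]{JS26}, who use it to open spectral gaps. The underlying combination of monotonicity and rank one interlacing goes back to \cite{JK19,Kac19}, and it also enters \cite{KPS24,CSW26}. We prove the version we need in Proposition \ref{spacing}.

\subsubsection{A self-improving estimate}
The main step is Lemma \ref{key}: if all eigenvectors obey the bound \eqref{decay}, then off the diagonal they obey half of it. By continuity in the coupling, the bound can never start to fail. As far as we know, this lemma and its use in place of an induction on scales are new.

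Its components have precedents. Following ordered eigenvalues from zero coupling, in order to attach them to sites, is done in \cite{CSW26}. Working with eigenbases and level spacing is the approach of Elgart--Klein \cite{EK16} to the Anderson model. Both papers do this within a multi-scale analysis. The commutator with a cutoff is the one behind the resolvent expansions of \cite{FS83}. The continuity argument with a forbidden interval is a standard device, familiar for instance from the lace expansion \cite{Sla87}.

\subsection{Outline of the scheme}
Let $u_j$ be the eigenvector of the periodic model that belongs to the site $j$, and let $k$ be a site at distance $R$ from $j$. Cut $u_j$ off at distance $R/2$ from $j$, expand the result in the eigenbasis, and evaluate at $k$. This expresses $u_j(k)$ through one hop across the cut, of size $\varepsilon$, and two factors that each span a distance of about $R/2$. If the eigenvectors decay like $\rho^r(1+r)^{-s}$, the two factors together give $\rho^{R-1}R^{-2s}$, up to a constant. One power $R^{-s}$ pays for the small divisors and for the sum over the cut. What remains is a constant times $(\varepsilon/\rho)\rho^RR^{-s}$, which improves on the assumed bound when $\rho$ is a large multiple of $\varepsilon$. No constant depends on $q$, so we can let $q\to\infty$.

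\subsection{Some notation in the paper}
\begin{itemize}
\item $Q_N=\{x\in\Z^d:\ \|x\|_1\leq N\}$, and $\lfloor a\rfloor$ is the integer part of $a$.
\item $\Z_q=\Z/q\Z$. When order matters, we identify it with $\{0,\dots,q-1\}$.
\item $\e_x$ is a standard basis vector, and $\|\cdot\|$ is the $\ell^2$ norm.
\item With $s$ and $\rho$ from \eqref{const} and \eqref{rho},
\[
w(r)=\rho^r(1+r)^{-s},\qquad r=0,1,2,\dots.
\]
Since $\rho\leq\frac12$, the weight $w$ is decreasing, and $w(0)=1$.
\end{itemize}

\subsection{Organization of the paper}
The periodic model is defined in \S\ref{per}, where its eigenvalues are separated. Its eigenvectors are estimated in \S\ref{vec}. In \S\ref{loc} we pass to the limit and deduce Theorems \ref{quant} and \ref{main}. The hypotheses of Theorem \ref{quant} are in force until that theorem is proved.

\section{Periodic approximation}\label{per}

\subsection{Construction of the finite model}
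By \eqref{DC} we have $0<\omega_1<1$. Let $q>1/\omega_1$ be a prime, and define
\[
p=(\lfloor q\omega_1\rfloor,\dots,\lfloor q\omega_d\rfloor),\qquad \pi:\Z^d\to\Z_q,\quad \pi(x)=x\cdot p\bmod q.
\]
The homomorphism $\pi$ is onto, because $0<p_1<q$ and $q$ is prime. For $k\in\Z_q$ put
\[
|k|_*=\min\{\|x\|_1:\ \pi(x)=k\}.
\]
Then $|j-k|_*$ is a metric on $\Z_q$, and all distances in $\Z_q$ refer to it. Choosing one shortest preimage of each element of $\Z_q$, we see that for every function $F\geq0$ and every $j\in\Z_q$,
\begin{equation}\label{vol}
\sum_{k\in\Z_q}F(|k-j|_*)\leq\sum_{x\in\Z^d}F(\|x\|_1).
\end{equation}
The Diophantine condition passes to $\Z_q$ with the loss of one power.

\begin{lem}\label{dio}
If $k\in\Z_q\setminus\{0\}$, then $\|k/q\|_\T\geq\gamma(1+|k|_*)^{-\tau-1}$.
\end{lem}

\begin{proof}
Take $x$ with $\pi(x)=k$ and $\|x\|_1=|k|_*$. Since $|x\cdot\omega-x\cdot p/q|\leq\|x\|_1/q$ and $1/q\leq\|k/q\|_\T$, we have
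\[
\gamma|k|_*^{-\tau}\leq\|x\cdot\omega\|_\T\leq\|k/q\|_\T+|k|_*/q\leq(1+|k|_*)\|k/q\|_\T.\qedhere
\]
\end{proof}

For a coupling $\mu\in\R$, define the real symmetric matrix $H_\mu=\mu\Delta_q+V$ on $\ell^2(\Z_q)$ by
\[
(\Delta_qu)(k)=\sum_{\|z\|_1=1}u(k+\pi(z)),\qquad V(k)=v\Big(\frac{k+1/2}{q}\Big).
\]
The potential $V$ is finite for both classes. List the eigenvalues of $H_\mu$ as $\lambda_0\leq\dots\leq\lambda_{q-1}$, and let $u_0,\dots,u_{q-1}$ be corresponding real orthonormal eigenvectors. We suppress their dependence on $q$ and $\mu$. The index $j$ of an eigenvalue is also regarded as a site of $\Z_q$. This is natural: $V(0)<\dots<V(q-1)$ by \eqref{LC}, so $\lambda_j=V(j)$ and $u_j=\pm\e_j$ when $\mu=0$.

\subsection{Separation of the eigenvalues}

\begin{prop}\label{spacing}
For every $\mu\in\R$ and all distinct $j,l\in\Z_q$,
\begin{equation}\label{sep}
|\lambda_l-\lambda_j|\geq L\Big\|\frac{l-j}{q}\Big\|_\T\geq L\gamma(1+|l-j|_*)^{-\tau-1}.
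\end{equation}
\end{prop}

\begin{proof}
We may assume that $0\leq j<l\leq q-1$. Put $n=l-j$ and $H'=\mu\Delta_q+V(\cdot+n)$. Since $\Delta_q$ commutes with the translations of $\Z_q$, the matrix $H'$ has the same eigenvalues as $H_\mu$. Consider three subspaces of $\ell^2(\Z_q)$:
\begin{itemize}
\item the span of the eigenvectors of $H_\mu$ with indices $j,\dots,q-1$;
\item the span of the eigenvectors of $H'$ with indices $0,\dots,l$;
\item the vectors supported in $\{0,\dots,q-n-1\}$.
\end{itemize}
Their codimensions add up to $j+(q-l-1)+n=q-1$, so they share a unit vector $u$. On its support, \eqref{LC} gives $V(k+n)-V(k)\geq Ln/q$. Hence
\[
\lambda_l\geq\langle H'u,u\rangle\geq\langle H_\mu u,u\rangle+Ln/q\geq\lambda_j+Ln/q.
\]
This proves the first inequality in \eqref{sep}. The second is Lemma \ref{dio}.
\end{proof}

\section{Eigenvector analysis}\label{vec}

\subsection{The self-improving estimate}

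\begin{lem}\label{key}
Let $0\leq\mu\leq\varepsilon$, and suppose that the eigenvectors of $H_\mu$ satisfy
\begin{equation}\label{hyp}
|u_j(k)|\leq w(|k-j|_*)\qquad\text{for all }j,k\in\Z_q.
\end{equation}
Then $|u_j(k)|\leq\frac12w(|k-j|_*)$ for all $j\neq k$.
\end{lem}

\begin{proof}
Fix $j\neq k$, and put
\[
R=|k-j|_*\geq1,\qquad r=\lfloor(R-1)/2\rfloor,\qquad r'=R-1-r.
\]
Since $1+r'\geq1+r\geq(1+R)/3$, we have
\begin{equation}\label{gain}
w(r)w(r')\leq9^s\rho^{-1}(1+R)^{-s}\,w(R).
\end{equation}

\smallskip\noindent\emph{Step 1: an identity for $u_j(k)$.}
Let $\chi$ be the indicator function of $\{m:\ |m-j|_*\leq r\}$, and let $f=(H_\mu-\lambda_j)(\chi u_j)$. The coefficients of $\chi u_j$ in the eigenbasis are
\[
\langle\chi u_j,u_j\rangle=\|\chi u_j\|^2,\qquad \langle\chi u_j,u_l\rangle=\frac{\langle f,u_l\rangle}{\lambda_l-\lambda_j}\quad(l\neq j).
\]
Evaluate this expansion at $k$, where $\chi u_j$ vanishes. The result is
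\begin{equation}\label{id}
\|\chi u_j\|^2\,u_j(k)=-\sum_{m\in\Z_q}G(k,m)f(m),\qquad G(k,m):=\sum_{l\neq j}\frac{u_l(k)u_l(m)}{\lambda_l-\lambda_j}.
\end{equation}
For $n\geq1$ we have $w(n)^2\leq\rho(1+n)^{-d-1}$. So \eqref{hyp}, \eqref{vol} and \eqref{rho} give
\begin{equation}\label{mass}
\|\chi u_j\|^2\geq u_j(j)^2=1-\sum_{m\neq j}u_j(m)^2\geq1-\rho C_d\geq\tfrac12.
\end{equation}

\smallskip\noindent\emph{Step 2: the bound on $f$.}
Since $(H_\mu-\lambda_j)u_j=0$ and $V$ commutes with $\chi$,
\[
f(m)=\mu\sum_{\|z\|_1=1}\big(\chi(m+\pi(z))-\chi(m)\big)\,u_j(m+\pi(z)).
\]
A term can be nonzero only if one of the sites $m$, $m+\pi(z)$ is at distance $r$ from $j$ and the other is at distance $r+1$. Thus $f$ is supported in $B=\{m:\ |m-j|_*\leq r+1\}$. By \eqref{hyp} and \eqref{vol},
\begin{equation}\label{f}
|f(m)|\leq2d\varepsilon\,w(r),\qquad \#B\leq(2r+3)^d\leq2^d(1+R)^d.
\end{equation}

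\smallskip\noindent\emph{Step 3: the bound on $G$.}
Let $m\in B$ and $l\neq j$. Denote by $a$ the smaller and by $b$ the larger of $|l-k|_*$ and $|l-m|_*$. Then $a+b\geq|k-m|_*\geq R-(r+1)=r'$. In particular $1+b\geq(1+r')/2$, and \eqref{hyp} yields
\[
|u_l(k)u_l(m)|\leq w(a)w(b)\leq2^s(1+a)^{-s}\,w(r').
\]
Both $k$ and $m$ are within distance $R$ of $j$, so $1+|l-j|_*\leq1+a+R\leq(1+a)(1+R)$. By \eqref{sep},
\[
|\lambda_l-\lambda_j|^{-1}\leq(L\gamma)^{-1}(1+a)^{\tau+1}(1+R)^{\tau+1}.
\]
Multiply these two bounds and sum over $l$. We have $\tau+1-s=-d-1$, and $\sum_l(1+a)^{-d-1}\leq2C_d$ by \eqref{vol} applied with the centers $k$ and $m$. Therefore
\begin{equation}\label{G}
|G(k,m)|\leq\frac{2^{s+1}C_d}{L\gamma}(1+R)^{\tau+1}\,w(r'),\qquad m\in B.
\end{equation}

\smallskip\noindent\emph{Step 4: conclusion.}
Insert \eqref{mass}, \eqref{f} and \eqref{G} into \eqref{id}. Using \eqref{gain}, $s>d+\tau+1$, and the definitions of $K$ and $\rho$, we obtain
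\begin{align*}
\tfrac12|u_j(k)|&\leq\frac{2^{d+s+2}\,d\,C_d\,\varepsilon}{L\gamma}(1+R)^{d+\tau+1}\,w(r)w(r')\\
&\leq\frac{2^{d+2}\,18^s\,d\,C_d\,\varepsilon}{L\gamma\rho}\,w(R)=\tfrac14w(R).\qedhere
\end{align*}
\end{proof}

\subsection{Continuity in the coupling}

\begin{prop}\label{finite}
The eigenvectors of $H_\varepsilon$ satisfy \eqref{hyp}.
\end{prop}

\begin{proof}
For $0\leq\mu\leq\varepsilon$, form from the eigenvectors of $H_\mu$ the quantity
\[
M(\mu)=\max_{j\neq k}\frac{|u_j(k)|}{w(|k-j|_*)}.
\]
By Proposition \ref{spacing}, the spectrum of $H_\mu$ is simple for every $\mu$. Hence the projection onto the $j$-th eigenvector depends continuously on $\mu$, and so do its diagonal entries $u_j(k)^2$. Thus $M$ is continuous, being a maximum of finitely many continuous functions. Also $M(0)=0$, because $u_j=\pm\e_j$ at $\mu=0$.

If $M(\mu)\leq1$, then \eqref{hyp} holds, the case $j=k$ being trivial. Lemma \ref{key} then gives $M(\mu)\leq\frac12$. So $M$ takes no value in $(\frac12,1]$, and the intermediate value theorem forces $M(\varepsilon)\leq\frac12$.
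\end{proof}

\section{Localization}\label{loc}

Fix an admissible phase $\theta$, take $\mu=\varepsilon$, and let $q\to\infty$ through the primes. We compare $\Z^d$ with $\Z_q$ by means of the map
\[
\kappa:\Z^d\to\Z_q,\qquad\kappa(x)=\lfloor q\theta+\sqrt q\rfloor+x\cdot p\bmod q.
\]
The term $\sqrt q$ makes each phase $\theta+x\cdot\omega$ be approached from the right, which matters if the orbit meets a jump of $v$.

\begin{lem}\label{local}
Fix $x\in\Z^d$ and an integer $N\geq1$.
\begin{enumerate}
\item $V(\kappa(x))\to v(\theta+x\cdot\omega)$ as $q\to\infty$.
\item For large $q$, the map $\kappa$ is a bijection from $x+Q_N$ onto $\{k:\ |k-\kappa(x)|_*\leq N\}$, and $|\kappa(y)-\kappa(x)|_*=\|y-x\|_1$ for $y\in x+Q_N$.
\end{enumerate}
\end{lem}

\begin{proof}
By periodicity, $V(\kappa(x))=v(\theta+x\cdot\omega+h_q)$ with $h_q=q^{-1/2}+O((1+\|x\|_1)/q)$. Thus $h_q\to0$, and $h_q>0$ for large $q$. Item (1) follows from the right-continuity of $v$.

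For each $z\neq0$ we have $\|z\cdot p/q\|_\T\to\|z\cdot\omega\|_\T>0$. So for large $q$ the map $\pi$ does not vanish on $Q_{2N}\setminus\{0\}$, and is therefore injective on $Q_N$. Item (2) now follows from the definition of $|\cdot|_*$, since $\kappa(y)-\kappa(x)=\pi(y-x)$.
\end{proof}

\subsection{Anderson localization}
For $x,y\in\Z^d$ put
\[
\psi^q_x(y)=u_{\kappa(x)}(\kappa(y)),\qquad E^q_x=\lambda_{\kappa(x)}.
\]
The eigenvalue equation for $H_\varepsilon$ reads
\begin{equation}\label{eq}
\varepsilon\sum_{\|z\|_1=1}\psi_x^q(y+z)+V(\kappa(y))\,\psi_x^q(y)=E_x^q\,\psi_x^q(y).
\end{equation}
We have $|\psi^q_x(y)|\leq1$, and $|E^q_x-V(\kappa(x))|\leq2d\varepsilon$ by the min-max principle. In view of Lemma \ref{local}(1), a diagonal argument provides a sequence of primes along which
\[
\psi^q_x(y)\to\psi_x(y),\qquad E^q_x\to E_x\in\R\qquad\text{for all }x,y\in\Z^d.
\]

Proposition \ref{finite} and Lemma \ref{local}(2) give \eqref{decay}. The first inequality in \eqref{sep} gives $|E^q_x-E^q_y|\geq L\|(x-y)\cdot p/q\|_\T$, and hence \eqref{simple}. Passing to the limit in \eqref{eq}, we find that $H(\theta)\psi_x=E_x\psi_x$ pointwise. Since $\psi_x\in\ell^2(\Z^d)$ and the hopping term is bounded, this equation also shows that $\psi_x$ lies in the domain of $H(\theta)$.

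It remains to prove that $\{\psi_x\}$ is an orthonormal basis. Fix $x,x'$ and $N$. For large $q$,
\[
\sum_{k\in\Z_q}u_{\kappa(x)}(k)\,u_{\kappa(x')}(k)=\delta_{x,x'}.
\]
By Proposition \ref{finite} and \eqref{vol}, the terms with $|k-\kappa(x)|_*>N$ contribute at most $\eta_N:=\sum_{\|z\|_1>N}w(\|z\|_1)$ in absolute value. By Lemma \ref{local}(2), the remaining terms are indexed by $k=\kappa(y)$ with $y\in x+Q_N$. Letting $q\to\infty$, we get
\[
\Big|\sum_{y\in x+Q_N}\psi_x(y)\psi_{x'}(y)-\delta_{x,x'}\Big|\leq\eta_N.
\]
As $\eta_N\to0$, the system $\{\psi_x\}$ is orthonormal. The same argument, applied to the identity $\sum_{j\in\Z_q}u_j(\kappa(y))^2=1$, gives $\sum_{x\in\Z^d}\psi_x(y)^2=1$ for each $y$. So Bessel's inequality is an equality for every $\e_y$, and the system is complete.

\subsection{Exponential dynamical localization}
Expand in the basis $\{\psi_z\}$ and apply \eqref{decay}. Since $\|x-z\|_1+\|y-z\|_1\geq\|x-y\|_1$, for every $t\in\R$ we have
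\begin{align*}
|\langle e^{itH(\theta)}\e_x,\e_y\rangle|&\leq\sum_{z\in\Z^d}|\psi_z(x)||\psi_z(y)|\\
&\leq\rho^{\|x-y\|_1}\sum_{z\in\Z^d}(1+\|x-z\|_1)^{-s}\leq C_d\,\rho^{\|x-y\|_1}.
\end{align*}
This is \eqref{dyn}, and Theorem \ref{quant} is proved.

\begin{proof}[Proof of Theorem \ref{main}]
For $\varepsilon=0$ the operator is diagonal and there is nothing to prove. Let
\[
\varepsilon_0=\min\Big\{\frac12,\ \frac{L\gamma}{2KC_d},\ \Big(\frac{L\gamma}{K}\Big)^2\Big\}.
\]
If $0<\varepsilon\leq\varepsilon_0$, then \eqref{rho} holds and $\rho\leq\varepsilon^{1/2}=e^{-\frac12|\ln\varepsilon|}$. By Theorem \ref{quant} the spectrum is pure point. The numbers $E_x$ are distinct by \eqref{simple}, so every eigenfunction is a multiple of some $\psi_x$ and decays exponentially by \eqref{decay}. Finally, \eqref{dyn} implies \eqref{EDL} with $C(\varepsilon)=C_d$.
\end{proof}

\end{document}
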